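\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Online Survivable Network Design\\ with Bounded Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Survivable Network Design Problem (SNDP), a graph on $n$ vertices with edge costs is known in advance. Requests $(s,t,r)$ with $r\le k$ arrive over time, and each must be served at once by buying edges until $s$ and $t$ are $r$-edge-connected. Garg, Hommelsheim, and Lindermayr recently obtained the optimal ratio $O(\log n)$ for connectivity augmentation, the special case in which a $\lambda$-edge-connected spanning subgraph is free and every request asks for $\lambda+1$. That problem reduces to SNDP with $k=3$.

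We show that almost the same ratio holds without any initial network and for arbitrary bounded requirements. We give a randomized $O(k^4\log n\log(k\log n))$-competitive algorithm for online SNDP. For every fixed $k$, it runs in expected polynomial time, improves the $\widetilde O(\log^3 n)$ bound of Gupta, Krishnaswamy, and Ravi, and is optimal up to a factor $O(\log\log n)$. For $k=2$, its ratio is $O(\log n)$, which is optimal and improves the $\widetilde O(\log^2 n)$ bound of Naor, Umboh, and Williamson.

The algorithm uses no tree embedding. It maintains a fractional solution on walks, in which long walks hand their weight down to shorter ones as the bought network approaches them. To round this solution, it cuts each walk along a random sample of older walks and then applies quasi-uniform sampling.
\end{abstract}

\section{Introduction}

A network survives edge failures if its important vertex pairs are joined by several edge-disjoint paths. The \emph{Survivable Network Design Problem} (SNDP) asks for a cheapest such network. Offline, it has a $2$-approximation~\cite{Jai01}. In online SNDP, a graph with $n$ vertices and edge costs is given upfront, and requests $(s,t,r)$ with $r\le k$ are revealed one at a time. After each request, the bought edges must contain $r$ edge-disjoint $s$--$t$ paths. An edge can be bought only once, and purchases are final.

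Gupta, Krishnaswamy, and Ravi~\cite{GKR12} gave a randomized $\widetilde O(k\log^3 n)$-competitive algorithm, together with an $\Omega(\log n)$ lower bound for randomized algorithms and $k=2$. Naor, Umboh, and Williamson~\cite{NUW22} improved the upper bound to $\widetilde O(\log^2 n)$ for $k=2$. They asked whether $O(k\log n)$, or even $O(\log n)$, is possible in general.

Logarithmic ratios are known for $k=1$~\cite{BC97} and for augmenting a fixed network. In the \emph{Weighted Connectivity Augmentation Problem} (WCAP), a $\lambda$-edge-connected spanning subgraph is free, and all requests have $r=\lambda+1$. After work on trees~\cite{NUW22} and on unit costs~\cite{GS26}, Garg, Hommelsheim, and Lindermayr~\cite{GHL26} gave a deterministic $O(\log n)$-competitive algorithm for WCAP. They also showed that WCAP reduces online to the case of a cycle, and hence to SNDP with $k=3$.

Their proof depends on both assumptions of WCAP, which together imply that all relevant cuts lie in one cactus known from the start. In SNDP, the network to be augmented is itself built online, and it is neither spanning nor connected. This raises the question of whether a ratio close to $\log n$ survives without these assumptions.

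\subsection{Our Results}

We show that it does, for every fixed maximum requirement.

\begin{theorem}\label{thm:main}
There is a randomized $O(k^4\log n\log(k\log n))$-competitive algorithm for online SNDP with requirements at most $k$. For fixed $k$, it is $O(\log n\log\log n)$-competitive and runs in expected polynomial time.
\end{theorem}

For networks that must survive a single failure, we determine the competitive ratio up to a constant factor. This answers the question of~\cite{NUW22} for $k=2$.

\begin{theorem}\label{thm:two}
There is a randomized $O(\log n)$-competitive algorithm for online SNDP with requirements at most $2$. It runs in expected polynomial time.
\end{theorem}

Both algorithms meet every requirement in full on every run, and only their cost is random. Table~\ref{tab:results} compares the bounds. Theorem~\ref{thm:main} improves on~\cite{GKR12} whenever $k\le\log^{2/3-\eps}n$ for a fixed $\eps>0$, but not for large $k$. On WCAP itself, the algorithm of~\cite{GHL26} remains better, since it is deterministic and has no $\log\log n$ factor.

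\begin{table}[h]
\centering
\caption{Competitive ratios. The lower bound $\Omega(\log n)$ of~\cite{GKR12} applies to every row.}
\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Initial network & Previous work & \textbf{This paper}\\
\midrule
WCAP & $\lambda$-edge-connected & $O(\log n)$ \cite{GHL26} & \\
SNDP, $k=2$ & arbitrary & $\widetilde O(\log^2 n)$ \cite{NUW22} & $O(\log n)$\\
SNDP, fixed $k\ge3$ & arbitrary & $\widetilde O(\log^3 n)$ \cite{GKR12} & $O(\log n\log\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

We subdivide edges so that all costs are one. As in~\cite{WGMV95}, we raise connectivity in layers. Layer $j$ receives the purchases of the lower layers for free and raises each requested pair from connectivity $j-1$ to $j$. It has to cover small cuts of a growing connected graph $K$ by walks between vertices of $K$.

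\paragraph{Inheriting weights across scales.}
The optimal solution can be viewed as a collection of closed walks. We divide them into \emph{tiles} whose length is proportional to their distance from $K$. Each tile is approximated by a \emph{gadget} from a family of polynomial size, and every relevant cut is covered by the gadget of some tile. Multiplicative updates~\cite{AAABN09} find such a gadget at a cost of $O(\log n)$ times its length.

As $K$ grows, tiles split. Starting the search afresh at each scale would cost a second logarithm. Instead, a gadget that gets too close to $K$ distributes its weight over nearby gadgets of half the length, in proportion to the sizes of balls around them. The loss at one scale is then the logarithm of a ratio of two ball sizes. These losses telescope, as in the analysis of tree embeddings~\cite{FRT04}.

\paragraph{Cutting walks before rounding.}
Independent rounding would lose another logarithm. If coverage depended only on the ends of a walk, a small cut would correspond to a few rectangles, and geometric sampling methods would apply. However, a walk may pass through an edge of the cut, and many walks may overlap in complicated ways. We therefore buy a sparse random sample of walks and cut every walk at the edges it shares with older sampled walks. A typical remaining segment overlaps only a constant amount of older mass. This leaves few enough configurations for quasi-uniform sampling to lose only $O(\log\log n)$ for fixed $j$, and only $O(1)$ for $j=2$.

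\subsection{Related Work}

\paragraph{Online network design.}
Ratios that are polylogarithmic for all $k$ are known if the requirements may be violated by a factor of about $2$~\cite{DEHLS18} or $1+\eps$~\cite{HS26}. For exact uniform requirements, the latter work gives a polynomial-time algorithm with ratio $\widetilde O(k\log^3 n)$. Our rule for joining nearby components is modeled on the Steiner forest algorithm of Berman and Coulston~\cite{BC97}.

\paragraph{Quasi-uniform sampling.}
This technique is due to Varadarajan~\cite{Var10} and Chan, Grant, K\"onemann, and Sharpe~\cite{CGKS12}. Closest to our rounding is the work of Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26}. They use an online version of it on three-sided rectangles to obtain an $O(\log n\log\log n)$-competitive algorithm for WCAP with arriving cuts. Splitting rectangles along a balanced hierarchy, as we do, goes back to Aronov, Ezra, and Sharir~\cite{AES10}.

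\section{Preliminaries}

Graphs are undirected, and logarithms have base $2$. The input graph may have parallel edges, costs are nonnegative, and $k$ is known. An initial network is modeled by edges of cost zero. The requests are feasible and fixed by an oblivious adversary. We write $\delta_H(S)$ for the set of edges of $H$ with exactly one end in $S$.

\paragraph{Reduction to unit costs.}
The following standard reduction is proved in Appendix~\ref{app:unit}.

\begin{proposition}\label{prop:unit}
Let $k\le n$. A $\rho(N)$-competitive algorithm for simple unit-cost graphs with at most $N$ vertices and at most $N$ edges yields an $O(\rho(n^6))$-competitive algorithm for arbitrary instances, with polynomial overhead.
\end{proposition}

From now on, $G=(V,E)$ is such a unit-cost graph. Distances are measured in $G$, and $\vol(v,r)$ is the number of vertices within distance $r$ of $v$. We break ties between shortest paths by an infinitesimal generic perturbation and call the resulting unique shortest paths \emph{geodesics}. Subpaths of geodesics are geodesics, and the common edges of two geodesics, if any, form a path. The length $|P|$ of a walk counts edges with multiplicity.

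\paragraph{Layers.}
For $j\ge2$, \emph{layer $j$} is the following online problem. A \emph{base graph} $B$ on $V$ starts without edges. In each round, some edges of $G$ are added to $B$ for free, and then a pair $(s,t)$ arrives that is $(j-1)$-edge-connected in $B$. The algorithm must buy edges that, together with $B$, make the pair $j$-edge-connected. The entire input is fixed in advance. We compare against a set $F^*\subseteq E$ in which all pairs are $j$-edge-connected.

\begin{theorem}\label{thm:layer}
Layer $j$ has a randomized online algorithm with expected cost $O(j^3\log(j\log N)\log N)\cdot|F^*|$. For $j=2$, the expected cost is $O(\log N)\cdot|F^*|$.
\end{theorem}

The bound does not depend on the number of free edges, so the costs of the layers simply add up.

\paragraph{Clusters and tight cuts.}
Edges enter $B$ one at a time. Initially, each vertex is a \emph{cluster}. When an edge joins two components, the cluster with more vertices \emph{absorbs} the other one, which ceases to exist. Ties are broken arbitrarily. Thus, a cluster is a component of $B$ that grows during its lifetime.

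Let $K$ be the cluster containing the current pair $(s,t)$. A set $S\subseteq V(K)$ is a \emph{tight cut} if $s\in S$, $t\notin S$, and $Q=\delta_K(S)$ has exactly $j-1$ edges. A \emph{run} of a walk is a maximal subwalk without edges of $Q$. A walk with both ends in $V(K)$ \emph{covers} $S$ if one of its runs has exactly one end in $S$. All runs of such a walk have their ends in $V(K)$.

\section{A Fractional Cover by Walks}

In this section, we prove the following theorem. For masses $\mu$ on walks, let $\cost(\mu)=\sum_P\mu(P)|P|$.

\begin{theorem}\label{thm:frac}
There is a deterministic online algorithm that buys edges, adds them to $B$, and maintains nondecreasing masses $\mu_K$ on walks for every cluster $K$, with the following properties.
\begin{enumerate}
\item A walk with positive mass in $\mu_K$ has both ends in $K$ and is a concatenation of at most three geodesics.
\item At the end of each round, the walks covering any tight cut have total mass at least $1$ in the cluster of the current pair.
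\item The number of bought edges plus $\sum_K\cost(\mu_K)$ is $O(\log N)\cdot|F^*|$, where the sum includes absorbed clusters.
\end{enumerate}
\end{theorem}

\subsection{The Algorithm}

\paragraph{Nets and gadgets.}
Let $L=\lfloor\log(8N)\rfloor$. Set $r_{-1}=r_0=0$ and $r_h=2^{h+2}$ for $1\le h\le L$. For each $h$, scan the vertices by nonincreasing $\vol(v,r_h)$, and put $v$ into $Y_h$ if its ball of radius $r_h$ is disjoint from those of the vertices already chosen. Every vertex $v$ then has a representative $\pi_h(v)\in Y_h$ with
\begin{equation}\label{eq:net}
\dist(v,\pi_h(v))\le 2r_h\le 8\cdot2^h
\quad\text{and}\quad
\vol(\pi_h(v),r_h)\ge\vol(v,r_h).
\end{equation}
For $h\le0$, we have $Y_h=V$ and $\pi_h(v)=v$.

A \emph{node} is a pair $(h,y)$ with $y\in Y_h$. A \emph{gadget} of level $i\in\{0,\dots,L\}$ is a sequence of four nodes
\[
(i-1,y_1),\ (i,y_2),\ (i,y_3),\ (i-1,y_4)
\]
whose vertices have pairwise distance at most $17\cdot2^i$. Its \emph{center} is $y_2$. Each level has at most $N^4$ gadgets.

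\paragraph{The state of a cluster.}
Every cluster $K$ keeps its own weight $w(\gamma)$ for each gadget $\gamma$, initially $N^{-6}$. A gadget of level $i\ge1$ is \emph{dead} if its center is within distance $100\cdot2^i$ of $K$. Gadgets of level $0$ are never dead.

A node $(h,y)$ with $h\ge0$ becomes \emph{anchored} as soon as $\dist(y,K)\le300\cdot2^h$, and a node $(-1,y)$ as soon as $y\in V(K)$. Its \emph{anchor} is the geodesic from $y$ to a nearest vertex of $K$ at that moment, and it never changes afterwards. Two consecutive anchored nodes of a gadget define a \emph{walk of the gadget}: the first anchor in reverse, the geodesic between the nodes, and the second anchor. A gadget of level $i$ has at most three walks, each of length at most $617\cdot2^i$. Walks are treated as distinct objects even if they coincide in $G$.

At the start, and whenever $K$ or its weights change, we perform an \emph{update}. For $i=L-1,\dots,0$, each dead gadget $\gamma$ of level $i+1$ passes on its weight. If $y$ is its center, then every level-$i$ gadget whose four nodes $(h_a,y_a)$ lie within distance $26\cdot2^i$ of $y$ receives
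\begin{equation}\label{eq:share}
w(\gamma)\prod_{a=1}^4\frac{\vol(y_a,r_{h_a})}{\vol(y,30\cdot2^i)},
\end{equation}
and $w(\gamma)$ is set to zero. The amounts received sum to at most the old $w(\gamma)$, since the balls of each net are disjoint and have radius at most $4\cdot2^i$. Finally, we raise the mass of each walk to the weight of its gadget if that is larger.

When a cluster is absorbed, \emph{half} of each of its weights is added to the corresponding weight of the absorbing cluster. Its anchors and masses are not transferred.

\paragraph{Serving a pair.}
Clusters may have an integer \emph{rank}. Initially none does, and a merged cluster gets the largest rank of its two parts, if they have any. When $(s,t)$ arrives, the cluster $K$ containing $s$ gets rank $0$ if it is unranked. Then, while some tight cut $S$ is covered by mass less than $1$, we perform a \emph{step}:
\begin{quote}
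For every gadget $\gamma$ with a walk covering $S$, multiply $w(\gamma)$ by $1+2^{-i}$, where $i$ is the level of $\gamma$.
\end{quote}
The \emph{source} of the step is $s$, and its rank is the current rank of $K$. Before each test of the loop condition, we apply two rules exhaustively.
\begin{itemize}
\item \emph{Promotion.} If at least $2^i$ steps of rank $i$ have their source in a cluster of rank $i$, raise its rank to $i+1$.
\item \emph{Connection.} If two clusters of ranks $i\le i'$ have distance at most $2^i$, buy a shortest path between them and add it to $B$.
\end{itemize}
Properties 1 and 2 hold by construction, provided the loop terminates.

\begin{lemma}\label{lem:steps}
After $\tau$ steps, the quantity in Property 3 is $O(\tau+|F^*|)$.
\end{lemma}

\begin{proof}
Consider $\sum 2^{\operatorname{rank}(K)}$ over the ranked clusters. Assigning rank $0$ increases it by $1$, at most $|V(F^*)|\le2|F^*|$ times. Promotions increase it by at most $\tau$ in total, since a step counts toward at most one promotion. Merges never increase it, and a connection decreases it by at least its cost. So connections cost at most $\tau+2|F^*|$.

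Let the \emph{value} of weight $w$ on a level-$i$ gadget be $2^iw$. The initial value over all clusters is at most $N\cdot N^4\cdot N^{-6}\cdot2^{L+1}\le16$. A step creates value $\sum w(\gamma)$, summed over the multiplied gadgets. This is at most the mass covering $S$, and hence less than $1$. When weight is passed on or transferred, it leaves its origin, and at most half of its value arrives. So the total value ever received by gadgets is at most $2(16+\tau)$. The mass of a walk is at most the total weight received by its gadget, which gives $\sum_K\cost(\mu_K)\le3\cdot617\cdot2(16+\tau)$.
\end{proof}

\subsection{Splitting an Optimal Solution into Tiles}

We use the splitting-off theorem of Lov\'asz~\cite{Lov76}. If $v$ is a vertex without loops in an Eulerian multigraph, then the edges at $v$ can be paired so that replacing each pair $uv,vu'$ by an edge $uu'$ preserves the edge-connectivity between every two other vertices.

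\begin{lemma}\label{lem:tours}
Let $C$ be a connected component of $F^*$ with a linear order on its vertices. There are walks in $C$, called \emph{tours}, whose lengths are powers of two, are at least $2$, and sum to at most $8|E(C)|$, such that the following holds. Let $U$ be a prefix of the order, let $S\subseteq U$, and suppose that some $s\in S$ and $t\in U\setminus S$ are $j$-edge-connected in $C$. Then, for every set $Q$ of $j-1$ edges, some tour has a subwalk between $S$ and $U\setminus S$ that avoids $Q$.
\end{lemma}

\begin{proof}
Double every edge of $C$ and remove the vertices from last to first. To remove a vertex, set its loops aside and split off its other edges. Each edge that arises represents a trail of the doubled graph, and the loops set aside partition this graph into closed trails. For a closed trail of length $\ell$, go around it for $2^h$ edges, where $2\ell\le2^h<4\ell$. The resulting tour contains every subtrail of the closed trail as a subwalk.

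When exactly $U$ remains, there are $2j$ edge-disjoint $s$--$t$ paths. At most $2j-2$ of the current edges represent trails that meet $Q$, so one of the paths uses none of them. This path has an edge between $S$ and $U\setminus S$, and its trail is the required subwalk.
\end{proof}

Halving a tour recursively divides it into \emph{pieces}. A piece $I$ of length $2^i$ has \emph{level} $i\le L$. If its ends are $a$ and $b$, its gadget is
\[
\gamma(I)=\bigl((i-1,\pi_{i-1}(a)),\ (i,\pi_i(a)),\ (i,\pi_i(b)),\ (i-1,\pi_{i-1}(b))\bigr).
\]
By \eqref{eq:net}, this is a gadget, and every vertex of $I$ is within distance $9\cdot2^i$ of its center. Given a cluster $K$, start with the whole tours and keep halving every piece whose gadget is dead. We call the resulting pieces \emph{tiles}. They partition the tours, and they can only split as $K$ grows.

\begin{lemma}[Tile Lemma]\label{lem:tile}
Let $S$ be a tight cut of $K$. If a tour has a subwalk $W$ between $S$ and $V(K)\setminus S$ that avoids $Q=\delta_K(S)$, then the gadget of some tile has a walk covering $S$.
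\end{lemma}

\begin{proof}
A piece of positive level that contains a vertex of $K$ has a dead gadget. Hence $W$ is a union of tiles, the first and last of which have level $0$, and each of them is half of a piece with a dead gadget. For a vertex $x$ of such a tile of level $i$, it follows that
\[
\dist(x,K)\le109\cdot2^{i+1}=218\cdot2^i,
\qquad\text{and}\qquad
\dist(x,K)>91\cdot2^i\ \text{ if } i\ge1.
\]
So the levels of adjacent tiles in $W$ differ by at most one. Moreover, the two level-$i$ nodes of the tile's gadget are within distance $226\cdot2^i$ of $K$, and are therefore anchored.

List these two nodes for each tile, in order along $W$. Put $(-1,u)$ first and $(-1,v)$ last, where $u$ and $v$ are the ends of $W$. All nodes in the list are anchored. Two consecutive nodes are either equal or consecutive in the gadget of a tile. In particular, where tiles of different levels meet, the gadget of the higher tile contains both nodes.

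For each node, follow its anchor until the anchor ends or is about to use an edge of $Q$. The vertex reached lies in $K$, and we call the node \emph{inside} if this vertex is in $S$. Exactly one of the first and last nodes is inside, so the same is true for some two consecutive nodes. They define a walk of the gadget of a tile, say of level $i$.

The geodesic between these nodes avoids $Q$. Indeed, if $i=0$, it is a single vertex or an edge of $W$. If $i\ge1$, it stays within distance $34\cdot2^i$ of the center and does not meet $K$, because the gadget is not dead. The run containing this geodesic therefore has exactly one end in $S$.
\end{proof}

If $I$ is a half of the piece $I'$, let $2^{-g(I)}$ be the fraction of the weight of $\gamma(I')$ that \eqref{eq:share} assigns to $\gamma(I)$.

\begin{lemma}\label{lem:telescope}
For a tour of length $\ell$, we have $\sum_I|I|\,g(I)\le32\,\ell\log N$, where the sum is over its proper pieces.
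\end{lemma}

\begin{proof}
Let $I$ have level $i$, let $x$ be any vertex of $I$, and let $y$ be the center of $\gamma(I')$. Then $\dist(x,y)\le18\cdot2^i$. So the nodes of $\gamma(I)$ lie within distance $26\cdot2^i$ of $y$, and $\gamma(I)$ does receive a share. In particular, $g(I)\le4\log N$.

For $i\ge2$, each numerator in \eqref{eq:share} is at least $\vol(a,2^{i+1})\ge\vol(x,2^i)$ for an end $a$ of $I$, by \eqref{eq:net}. The denominator is at most $\vol(x,48\cdot2^i)$. Hence
\[
g(I)\le4\log\frac{\vol(x,2^{i+6})}{\vol(x,2^i)}.
\]
Fix an edge of the tour, let $x$ be one of its ends, and sum over the pieces containing this edge. Levels $0$ and $1$ contribute at most $8\log N$, and the other levels telescope to at most $24\log N$. Summing over the $\ell$ edges proves the lemma.
\end{proof}

\subsection{Counting the Steps}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By Lemma~\ref{lem:steps}, it suffices to bound the number of steps by $O(|F^*|\log N)$. This also proves termination. For a component $C$ of $F^*$, let $\diam(C)$ be the largest distance in $G$ between two of its vertices. A step of rank $i$ with source in $C$ is \emph{early} if $2^i<\diam(C)$, and \emph{late} otherwise.

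\textbf{Early steps.} Fix a rank $i$. Among the sources of early steps of rank $i$, choose a maximal set $Z$ with pairwise distances greater than $2^{i-1}$. The balls of radius $2^{i-2}$ around $Z$ are disjoint. Each contains at least $2^{i-2}$ vertices of $F^*$, since a path of $F^*$ leads from its center to distance more than $2^{i-1}$. So $2^i|Z|\le8|F^*|$.

For $z\in Z$, consider the rank-$i$ steps whose source is within distance $2^{i-1}$ of $z$. When one of them is performed, the sources of the previous ones lie in clusters of rank at least $i$ within distance $2^i$. By the connection rule, they all lie in the current cluster. By the promotion rule, there are fewer than $2^i$ previous ones. Thus, there are at most $2^i|Z|\le8|F^*|$ early steps of rank $i$. Since $2^i<N$ for an early step, their total number is $O(|F^*|\log N)$.

\textbf{Late steps.} Fix $C$, and let $s_C$ be the source of its first late step. At all times, let $K_C$ be the cluster currently containing $s_C$. Every late step with source in $C$ takes place in $K_C$, since the connection rule merges any two clusters that meet $C$ and have rank at least $\log\diam(C)$.

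Order $V(C)$ by the time of joining $K_C$, with the vertices that never join coming last. Take the tours of Lemma~\ref{lem:tours}, of total length $\ell\le8|E(C)|$. Using the tiles and weights of $K_C$, define
\[
\Psi=\sum_{\text{tiles }I}|I|\log\frac{2}{\min\{w(\gamma(I)),2\}}\ \ge\ 0.
\]
Before the first update, regard the whole tours as tiles, so that $\Psi=(1+6\log N)\ell$. The potential can increase in two ways.
\begin{itemize}
\item When $K_C$ is absorbed, weights drop by at most a factor $2$, so $\Psi$ grows by at most $\ell$. This happens at most $\log N$ times, since the size of $K_C$ at least doubles each time.
\item When a tile splits during an update, its gadget passes on its weight, and $\Psi$ grows by at most the sum of $|I|\,g(I)$ over the two halves. By Lemma~\ref{lem:telescope}, this totals at most $32\,\ell\log N$.
\end{itemize}
Now consider a late step for a cut $S$. The set $V(C)\cap V(K_C)$ is a prefix of the order and contains the current pair. By Lemmas~\ref{lem:tours} and~\ref{lem:tile}, the gadget of some tile $I$ has a walk covering $S$. Its weight is less than $1$ and is multiplied by $1+1/|I|$. So $\Psi$ drops by at least $|I|\log(1+1/|I|)\ge1$. Hence $C$ has $O(|E(C)|\log N)$ late steps, and summing over $C$ completes the proof.
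\end{proof}

\section{Rounding the Fractional Cover}

We round every cluster separately. The edges bought here are \emph{not} added to $B$, so the fractional solution does not depend on the random choices. Fix a cluster $K$ with masses $\mu=\mu_K$.

\subsection{The Algorithm}

Lay out the mass increments along the real half-line in order of creation. Each \emph{position} $x$ then carries a walk $P_x$, and $\int|P_x|\,dx=\cost(\mu)$. Smaller positions are called \emph{older}.

\paragraph{Separators and copies.}
Sample positions by a Poisson process of rate $1$, and call their walks \emph{separators}. The \emph{segments} of $x$ are the maximal subwalks of $P_x$ of positive length that contain no edge of an older separator. They are determined when $x$ is created, and each consists of at most three geodesics.

Given the separators, sample triples $(x,\sigma,u)$, where $\sigma$ is a segment of $x$ and $u\ge0$ is a \emph{label}, by a Poisson process with intensity $dx\,du$ for each segment. We call these triples \emph{copies} and treat them as the walks $\sigma$. For a sufficiently large constant $c_0$, set
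\[
\kappa=5j^2,\qquad
\theta=\begin{cases}c_0&\text{if } j=2,\\ c_0\,j\log(j\log N)&\text{if } j\ge3,\end{cases}
\qquad w_i=2^i\kappa\theta,\qquad a_i=\frac{i}{2(i+2)}.
\]
Let $X_i$ be the set of copies with label at most $w_i$. A copy in $X_i$ is \emph{$i$-crowded} if it shares an edge with more than $w_i^2$ older copies in $X_i$.

Let $K^+$ be the union of $K$ and the separators created so far. It is connected and contains the ends of all existing segments. Consider the end of a round whose pair $(s,t)$ lies in $K$. We call $S\subseteq V$ \emph{open} if $S\cap V(K)$ is a tight cut and $\delta_{K^+}(S)$ equals $Q=\delta_K(S)$. A segment \emph{covers} $S$ if one of its runs with respect to $Q$ has exactly one end in $S$. Let $n_i(S)$ be the number of existing copies in $X_i$ that cover $S$.

\paragraph{Purchases.}
We buy all separators and all copies in $X_0$ when they are created. At the end of a round, while $s$ and $t$ are not $j$-edge-connected in $B$ together with the bought edges, we repeat the following.
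\begin{enumerate}
\item Find an $s$--$t$ cut $S$ crossed by fewer than $j$ of these edges.
\item Let $i\ge1$ be the smallest index with $n_i(S)\ge a_iw_i$.
\item If one of these $n_i(S)$ copies is $i$-crowded, buy it. Otherwise, give one \emph{coin} to each of them, and buy every copy that now holds as many coins as its length.
\end{enumerate}
The use of coins is the classical primal-dual rule for covering problems~\cite{BE81}.

\paragraph{Correctness.}
Since $K$ has at least $j-1$ edges across the cut $S$ found in the first line, no other bought edge crosses it. So $S$ is open and no copy covering it has been bought. In particular, $n_0(S)=0$.

Suppose that $P_x$ covers $S\cap V(K)$, and take a run with exactly one end in $S$. Its edges on older separators do not cross $S$. Deleting them leaves runs of segments, one of which must have exactly one end in $S$. So some segment of $x$ covers $S$. By Theorem~\ref{thm:frac}, given the separators, $n_i(S)$ is therefore Poisson with mean at least $w_i$ for every open $S$. As $a_i<1/2$, the index $i$ exists almost surely. Every iteration buys a copy or gives coins to unbought copies, so the loop ends, and then the pair is $j$-edge-connected.

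\begin{lemma}\label{lem:crowded}
The expected total length of the $i$-crowded copies, summed over all $i$, is $O(\cost(\mu))$.
\end{lemma}

\begin{proof}
Fix $i$, a position $x$, and one occurrence of an edge in $P_x$. Let $m=w_i/40$. Starting at this edge, take the shortest forward subwalk that shares an edge with $P_{x'}$ for a set of positions $x'<x$ of measure more than $m$, if there is one. With probability at least $1-e^{-m}$, one of these positions is a separator, and then no segment contains the whole subwalk. The same holds backward. So, except with probability $2e^{-m}$, the segment $\sigma$ containing our edge, if there is one, shares edges with older positions of measure at most $2m$.

An older position has at most nine segments that share an edge with $\sigma$. Indeed, the common edges of a geodesic of $\sigma$ and a geodesic of $P_{x'}$ form a path. This path has no edge of a separator older than $x$, so it lies in a single segment of $x'$. The number of older copies in $X_i$ that share an edge with $\sigma$ is then Poisson with mean at most $18mw_i\le w_i^2/2$, and it exceeds $w_i^2$ with probability at most $e^{-w_i^2/6}$. Copies at $x$ are sampled independently of the older ones. Summing over the edges of $P_x$ and integrating over $x$, the expected length of the $i$-crowded copies is at most
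\[
w_i\bigl(2e^{-w_i/40}+e^{-w_i^2/6}\bigr)\cost(\mu).
\]
These coefficients sum to $O(1)$.
\end{proof}

\subsection{Splitting a Cut into Parts}

For the analysis, we partition the copies covering an open set into at most $\kappa$ \emph{parts}, each from a small family. Extend a spanning tree of $K^+$ as this graph grows. Root the final tree at the first vertex of the cluster, and number its vertices in preorder.

Let $S$ be open, with $Q=\{q_1,\dots,q_{j-1}\}$. For each $a$, the copies that cover $S$ and contain $q_a$, but none of $q_1,\dots,q_{a-1}$, form an \emph{edge part}. The other copies covering $S$ are exactly those that avoid $Q$ and have exactly one end in $S$. We group them as follows.

At most $j-1$ edges of the current tree cross $S$, and subtrees are intervals of the preorder. So the preorder splits into at most $2j-1$ intervals whose current vertices lie alternately inside and outside $S$.
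\begin{itemize}
\item If $j=2$, the copies with exactly one end in $S$ are those with exactly one end in a certain subtree. A \emph{box} is the set of copies with exactly one end in a given subtree and position at most a given threshold.
\item If $j\ge3$, split each interval into at most two intervals, each a prefix or a suffix of a dyadic block of the preorder. A \emph{box} is given by two disjoint intervals of this kind and a threshold. It consists of the copies with one end in each interval and position at most the threshold.
\end{itemize}
In both cases, the existing copies with exactly one end in $S$ form a disjoint union of at most $4j^2$ boxes. Removing the copies that meet $Q$ from each box gives the \emph{box parts}.

Let $A=1$ if $j=2$, and $A=\log^2N$ otherwise.

\begin{lemma}\label{lem:boxes}
For a finite set $Y$ of copies, boxes cut out $O(A|Y|z^2)$ distinct nonempty subsets of $Y$ of size at most $z$.
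\end{lemma}

\begin{proof}
For $j=2$, subtrees form a laminar family, so they cut out $O(|Y|)$ subsets of the ends of $Y$. For each, varying the threshold gives at most $z$ nonempty sets of size at most $z$.

For $j\ge3$, fix the two dyadic blocks, and fix whether prefixes or suffixes are used. Represent the $p$ copies with one end in each block by their two ends and their position. After replacing coordinates by ranks and reflecting axes, boxes become orthants $\{\xi_1\le b_1,\ \xi_2\le b_2,\ \xi_3\le b_3\}$ on integer points. Under the map $\xi_a\mapsto4^{\xi_a}$, such an orthant is cut out by the halfspace $\sum_a4^{\xi_a}/4^{b_a}\le7/2$, also after a small perturbation into general position. Halfspaces cut out $O(pz^2)$ subsets of size at most $z$ from $p$ points in $\mathbb R^3$~\cite{CS89}. Each copy belongs to $O(\log^2N)$ pairs of blocks, and the claim follows.
\end{proof}

The \emph{pattern} of an open set $S$ on a set $O$ of existing copies records, for each copy, which of $q_1,\dots,q_{j-1}$ it contains and whether it covers $S$.

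\begin{lemma}\label{lem:patterns}
A set $O$ of $p$ copies has at most $(jp)^{O(j)}$ patterns over all rounds.
\end{lemma}

\begin{proof}
The copies consist of at most $3p$ geodesics. Call a maximal path whose edges lie on exactly the same nonempty set of these geodesics a \emph{stretch}. Two geodesics share at most one path, so each geodesic is a concatenation of $O(p)$ stretches, and there are $O(p^2)$ stretches in all.

For each $q_a$, specify the stretch containing it, if any, and which of its ends lies in $S$, relative to a fixed direction of the stretch. Specify also the order of the edges of $Q$ within each stretch. Finally, specify which ends of copies lie in $S$, which amounts to at most $2j-2$ changes of side among $2p$ points of the preorder. There are $(jp)^{O(j)}$ choices in total. They determine the sequence of edges of $Q$ along each copy and the side of both ends of each run, and hence the pattern.
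\end{proof}

Let $\mathcal T_i$ be the family of all nonempty sets that are the intersection of $X_i$ with a part of an open set in some round and that contain no $i$-crowded copy. This family is determined by the separators and by $X_i$ without its labels.

\begin{lemma}[Counting Lemma]\label{lem:count}
For all $i,z\ge1$,
\[
\sum_{T\in\mathcal T_i:\,|T|=z}\ \min_{\sigma\in T}|\sigma|
\ \le\ A\,(jzw_i)^{O(j)}\sum_{\sigma\in X_i}|\sigma|.
\]
\end{lemma}

\begin{proof}
Let $Y\subseteq X_i$ contain no $i$-crowded copy. We show that at most $A|Y|(jzw_i)^{O(j)}$ sets $T\in\mathcal T_i$ of size $z$ lie in $Y$. The lemma follows by taking for $Y$ the uncrowded copies of length at least $\ell$ and summing over $\ell\ge1$.

Suppose that $T$ comes from an edge part, and let $\sigma\in Y$ be its newest copy. Let $O$ consist of $\sigma$ and the older copies in $X_i$ that share an edge with it. Then $T\subseteq O$ and $|O|\le w_i^2+1$. The set $T$ is determined by $\sigma$, the index of the part, and the pattern on $O$. So Lemma~\ref{lem:patterns} gives the bound.

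Suppose that $T$ comes from a box part, and let $O$ be the intersection of the box with $Y$. Every copy in $O\setminus T$ contains an edge of $Q$. An edge lies on at most $w_i^2+1$ copies of $Y$, since the newest of them is not crowded. Hence $|O|\le z+j(w_i^2+1)$. Lemma~\ref{lem:boxes} bounds the number of choices for $O$, and $T$ is determined by the pattern on $O$.
\end{proof}

\subsection{The Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
We show that rounding a cluster costs $O(w_0)\cost(\mu)$ in expectation. Together with Theorem~\ref{thm:frac}, this proves the theorem. The separators have expected length $\cost(\mu)$, and $X_i$ has expected length at most $w_i\cost(\mu)$. Lemma~\ref{lem:crowded} accounts for crowded copies. All other purchases are paid for by coins, so it remains to bound their number.

Consider an iteration that hands out coins for a cut $S$ and an index $i$. Write $n_i=n_i(S)$ and $\eps_i=1/(i(i+1))$, so that $a_{i-1}=(1-2\eps_i)a_i$. The choice of $i$, together with $n_0=0$, gives
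\[
n_{i-1}\le a_{i-1}w_{i-1}\le(1-2\eps_i)\,n_i/2.
\]
The parts divide the $n_i$ copies into at most $\kappa$ sets of $\mathcal T_i$. One such set $T$ satisfies
\begin{equation}\label{eq:witness}
|T|\ge\eps_in_i/\kappa
\qquad\text{and}\qquad
|T\cap X_{i-1}|\le(1-\eps_i)|T|/2.
\end{equation}
Indeed, the sets satisfying the first condition contain at least $(1-\eps_i)n_i$ copies. If all of them violated the second, then $n_{i-1}>(1-\eps_i)^2n_i/2$, a contradiction.

Charge the iteration to $(i,T)$. It hands out $n_i\le\kappa|T|/\eps_i$ coins. Each copy of $T$ is unbought and receives one of them, so $(i,T)$ is charged at most $\min_{\sigma\in T}|\sigma|$ times. Since $a_i\ge1/6$, we also have $|T|\ge z_i:=\eps_i2^i\theta/6$.

Condition on the separators and on $X_i$ without labels, over the whole input. This fixes $\mathcal T_i$, and each copy of $X_i$ lies in $X_{i-1}$ independently with probability $1/2$. By the Chernoff bound, a set of size $z$ satisfies the second condition of \eqref{eq:witness} with probability at most $e^{-\eps_i^2z/4}$. We sum over all of $\mathcal T_i$, so it does not matter that the algorithm chooses its cuts adaptively. By Lemma~\ref{lem:count}, the expected number of coins is at most $\cost(\mu)$ times
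\begin{equation}\label{eq:sum}
\sum_{i\ge1}\sum_{z\ge z_i}\frac{\kappa z}{\eps_i}\cdot A\,(jzw_i)^{O(j)}\,w_i\cdot e^{-\eps_i^2z/4}.
\end{equation}

Let $z\ge z_i$. Then $z\ge\theta/9$ and $w_i\le6\kappa z/\eps_i$, and $i\le1/\eps_i\le z$ if $c_0$ is large. Since $\eps_i^52^i$ is bounded away from zero, we have $\eps_i^4z=\Omega(\theta)$. Thus $\eps_i^2z/4\ge c\sqrt{\theta z}$ for an absolute constant $c>0$, and \eqref{eq:sum} is at most
\[
\sum_{z\ge\theta/9}A\,(jz)^{O(j)}e^{-c\sqrt{\theta z}}.
\]
For large $c_0$, our choice of $\theta$ ensures that $A(jz)^{O(j)}\le e^{c\sqrt{\theta z}/2}$ for all $z\ge\theta/9$. So the sum is $O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
If $k>n$, buy an optimal solution for each distinct request separately. This has ratio at most $kn^2\le k^3$. Otherwise, apply Proposition~\ref{prop:unit}.

Layer $1$ runs the deterministic $O(\log N)$-competitive Steiner forest algorithm of~\cite{BC97}. A request $(s,t,r)$ is passed to layers $1,\dots,r$ in this order, and layer $j$ receives the edges bought by the lower layers for free. By induction, its pairs are $(j-1)$-edge-connected in its base graph. The layers use independent randomness, and no layer sees the purchases of a higher one. So, conditioned on the lower layers, the input of layer $j$ is fixed, and Theorem~\ref{thm:layer} applies with $F^*$ an optimal solution. Summing over $j\le k$ gives both ratios.

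The tight cuts can be enumerated in time $N^{O(j)}$, and there are polynomially many gadgets and steps. The sets $X_i$ are sampled only when needed. A fixed open set has $n_i<w_i/2$ with probability at most $e^{-w_i/8}$, and each of the at most $N^2$ distinct pairs has at most $2^N$ open sets when it first arrives. So the largest $w_i$ used is $O(N)$, up to an exponentially decaying tail. Hence the expected running time is polynomial for fixed $k$.
\end{proof}

\section{Conclusion}

For every fixed maximum requirement, building a survivable network online is, up to a factor $O(\log\log n)$, no harder for randomized algorithms than augmenting a given network by one unit. For requirements at most two, the ratio is $\Theta(\log n)$.

We have not obtained $O(\log n)$ for $k\ge3$. The fractional cover of Theorem~\ref{thm:frac} has this ratio in every layer, with a constant independent of $j$. The factor $\log\log n$ enters only through the number of boxes in Lemma~\ref{lem:boxes}. Removing it, reducing the dependence on $k$, and matching our bounds deterministically are natural next steps.

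\appendix

\section{Proof of the Reduction to Unit Costs}\label{app:unit}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Keep only the $k$ cheapest edges between each two vertices. This preserves the optimum and leaves $m\le n^3/2$ edges. Buy all edges of cost zero. Let $\mathrm{LP}$ be the value of the cut relaxation for the requests so far. It is nondecreasing, computable in polynomial time, and satisfies $\mathrm{LP}\le\mathrm{OPT}\le2\,\mathrm{LP}$~\cite{Jai01}. Nothing more needs to be bought while $\mathrm{LP}=0$.

For a power of two $\beta$, phase $\beta$ consists of the requests after which $\beta/4<\mathrm{LP}\le\beta/2$. In this phase, delete the edges of cost more than $\beta$, and replace every other edge $e$ by a path of $\lfloor c_em/\beta\rfloor+2$ unit edges. The resulting graph is simple and has at most $n^6$ vertices and at most $n^6$ edges. Run a fresh copy of the given algorithm on the requests of the phase, and buy $e$ once its whole path has been bought. This serves the requests, since a path between original vertices uses only whole subdivided edges. We pay at most $\beta/m$ per unit edge.

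The requests of the phase have a solution of cost at most $\beta$, whose subdivision has at most $3m$ edges. So the phase costs at most $3\beta\rho(n^6)$ in expectation. The values $\beta$ of all phases sum to at most $8\,\mathrm{OPT}$.
\end{proof}

\end{document}
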